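\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Invariant subspaces and finiteness]{Invariant subspaces of subdiagonal
algebras and Arveson's finiteness question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a finite subdiagonal algebra of a von Neumann algebra $\M$. We
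describe all invariant subspaces of $\A$ in $L^2(\M)$, including those of type 2:
they are exactly the off-diagonal corners of the Hardy spaces of finite
subdiagonal algebras having $\A$ as a corner. We also prove that Nehari's distance
formula holds for every invariant subspace in every normal representation, with a
modular version for von Neumann algebras of arbitrary type. As an application,
Arveson's finiteness question has a positive answer for a subdiagonal algebra
which is a maximal $\sigma$-weakly closed subalgebra of a finite factor, provided
that its expectation is comparable with the trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a $\sigma$-finite von Neumann algebra and let $\Phi$ be a faithful
normal conditional expectation onto a von Neumann subalgebra $\D$. A unital
$\sigma$-weakly closed subalgebra $\A$ with $\A\cap\A^*=\D$ is \emph{subdiagonal}
in the sense of Arveson \cite{Arv1} when

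(i) $\Phi$ is multiplicative on $\A$;

(ii) the $\sigma$-weak closure of $\A+\A^*$ is $\M$.

\noindent We write $\A_0=\A\cap\ker\Phi$. By \cite[Theorem 2.2.1]{Arv1}, $\A$ is
\emph{maximal subdiagonal} exactly when it contains every $X\in\M$ with
$\Phi(\A X\A_0)=\Phi(\A_0X\A)=\{0\}$. It is \emph{finite} when $\Phi$ preserves a
faithful normal tracial state. Finite subdiagonal algebras are maximal subdiagonal
\cite{Exel}.

Arveson asked in \cite[Remark 4.1.1]{Arv1} whether finiteness of $\M$ forces
finiteness of $\A$. This is true for a class of analytic algebras of flows
\cite{KT} and for type 1 subdiagonal algebras \cite{Ji2}. Ji \cite{Ji3} recently
showed that it is false in general. His algebra is spanned by the
lexicographically positive monomials $U^nV^m$ in an irrational rotation factor.
The density of $\tau\circ\Phi$ is a bounded invertible function of $V$, so it lies
in the larger proper subalgebra spanned by the $U^nV^m$ with $n\ge0$. We shall see
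that such a larger algebra is not an accident. To find it in general, one has to
understand invariant subspaces which need not be of Beurling type.

An invariant subspace of a finite subdiagonal algebra is the sum of a type 1 part,
generated by partial isometries, and a type 2 part, which satisfies
$[\A_0\fM]=\fM$; see Nakazi and Watatani \cite{NW} and Blecher and Labuschagne
\cite{BL2}. For algebras coming from flows, the type 2 part is described by
Helson's cocycles \cite{Helson}. The type 1 algebras of \cite{Ji1} are those for
which it does not occur inside $H^2$. To our knowledge, no description was
available for a general finite subdiagonal algebra. The main purpose of this paper
is to give one.

Let $\A$ be finite, let $\fM$ be an invariant subspace in a normal representation
of $\M$, and let $P$ be the projection onto $\fM$. Our results are as follows.

(a) If the representation has finite von Neumann dimension, then the operators in
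the \emph{commutant} of $\M$ which leave $\fM$ invariant form a finite
subdiagonal algebra. Moreover, $\fM$ is a corner of the Hardy space of a finite
subdiagonal algebra which has $\A$ as a corner (Theorem \ref{main}). Consequently
$P$ is bounded on $L^p$ for $1<p<\infty$, and similar invariant subspaces are
unitarily equivalent.

(b) In every normal representation, the distance from $X\in\M$ to the algebra
$\{B\in\M:B\fM\subseteq\fM\}$ equals $\|P^\perp XP\|$ (Theorem \ref{nehari}). For
$\fM=H^2$ this is the noncommutative Nehari theorem; see \cite{MW2}. Theorem
\ref{modular} gives a version for all maximal subdiagonal algebras.

In Section 4 we use (b) to show that a subdiagonal algebra in a finite factor with
$c^{-1}\tau\le\tau\circ\Phi\le c\tau$ is finite unless it lies in a strictly
larger proper $\sigma$-weakly closed subalgebra. Ji's examples satisfy this
inequality. We have not been able to remove it from the hypotheses.

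Several classical ideas enter the proofs. The approximation by bounded vectors
follows Saito \cite{Saito}. Lemma \ref{dense} adapts the Neuwirth--Newman argument
on positive $H^{1/2}$ functions \cite{NN}. Proposition \ref{fact} is modelled on
the factorization theorems of Arveson \cite{Arv1} and Gohberg--Kre\u{\i}n
\cite{GK}, and the passage from factorization to distance is Sarason's duality
argument \cite{Sarason}.

\section{Invariant subspaces}

In this section $\A$ is a finite subdiagonal algebra of $\M$ with invariant
tracial state $\tau$, and $H^p$ is the closure of $\A$ in $L^p(\M)$, with
$H^\infty=\A$. The algebras $\A^*$ and $M_n(\A)$ are also finite subdiagonal. We
use three known facts.

(F1) $\A=\{X\in\M:\tau(X\A_0)=0\}$ and $\A_0=\{X\in\M:\tau(X\A)=0\}$
\cite{Arv1,Exel}. Also, $H^1\cap(H^1)^*=L^1(\D)$ by (ii).

(F2) If $1\le p\le\infty$ and $T\in L^p(\M)$ has a bounded inverse, then
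$T=U_1C_1=C_2U_2$ with $U_i\in\M$ unitary, $C_i\in H^p$ and $C_i^{-1}\in\A$. See
\cite[Theorem 4.2.1]{Arv1} and \cite[Theorem 3.1]{BX}, applied to $\A$ and $\A^*$.

(F3) Let $\E$ be a unital $\sigma$-weakly closed subalgebra of a finite von
Neumann algebra on which the trace-preserving expectation onto $\E\cap\E^*$ is
multiplicative. If every positive invertible operator has the form $G^*G$ with
$G,G^{-1}\in\E$, then $\E$ is subdiagonal \cite[Theorem 1.1]{BL1}.

Put $\N=\M\bar\otimes\mathcal B(\ell^2(J))$, with its usual trace $\Tr$, and
$E=I\otimes e_{11}$. We identify $\M$ with $E\N E$. For $J$ large enough, any
given unital normal representation of $\M$ is left multiplication on
\[
\HH=EL^2(\N)F
\]
for a projection $F\in\N$, which may be chosen orthogonal to $E$. The commutant of
$\M$ is $\R=F\N F$, acting faithfully on the right. The von Neumann dimension of
$\HH$ is $\Tr(F)$. For instance, $L^2(\M)$ has dimension $1$.

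Fix a closed subspace $\fM\subseteq\HH$ with $\A\fM\subseteq\fM$, and let $P$ be
the projection onto it. Then $\A^*\fM^\perp\subseteq\fM^\perp$. Since $\Tr(E)=1$,
the space $\HH_b=E\N F$ is contained in $\HH$. Set
\[
\fM_b=\fM\cap\HH_b,\qquad \fM^\perp_b=\fM^\perp\cap\HH_b.
\]

\begin{lemma}\label{bounded}
The spaces $\fM_b$ and $\fM_b^\perp$ are dense in $\fM$ and $\fM^\perp$,
respectively. If $\xi\in\fM_b$ and $\eta\in\fM^\perp_b$, then $\xi\eta^*\in\A_0$.
\end{lemma}

\begin{proof}
Let $\xi\in\fM$. Apply (F2) to $T=(I+\xi\xi^*)^{1/2}\in L^2(\M)$. The vector
$C_2^{-1}\xi=U_2T^{-1}\xi$ belongs to $\fM_b$. If $A_n\in\A$ converge to $C_2$ in
$L^2$, then $A_nC_2^{-1}\xi\to\xi$ in $\HH$. The same argument with $\A^*$ applies
to $\fM^\perp$. Finally, $\tau(A\xi\eta^*)=\langle A\xi,\eta\rangle=0$ for
$A\in\A$, so the last assertion follows from (F1).
\end{proof}

The next lemma is the step at which density in $L^2$ is not enough.

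\begin{lemma}\label{dense}
The space $\fM_b+\fM^\perp_b$ is $\sigma$-weakly dense in $\HH_b$.
\end{lemma}

\begin{proof}
Suppose that $\theta\in EL^1(\N)F$ and $\Tr(\theta\zeta^*)=0$ for all
$\zeta\in\fM_b+\fM_b^\perp$. Apply (F2) to $T=(I+\theta\theta^*)^{1/2}\in L^1(\M)$,
and put
\[
A=C_2^{-1}=U_2T^{-1},\qquad B=C_1^{-1}=T^{-1}U_1 .
\]
Then $A,B\in\A$, and $A\theta$ and $B^*\theta$ lie in $\HH_b$. Since
$A^*\fM_b^\perp\subseteq\fM^\perp_b$, the vector $A\theta$ is orthogonal to
$\fM_b^\perp$. Hence $A\theta\in\fM_b$. In the same way $B^*\theta\in\fM_b^\perp$.
Lemma \ref{bounded} gives
\begin{equation}\label{e1}
U_2U_1-AB=A(T^2-I)B=A\theta\theta^*B\in\A_0 .
\end{equation}
Thus $V=U_2U_1$ belongs to $\A$. Now $C_2^*=VC_1$ and $C_1^*=C_2V$ lie in $H^1$,
so $C_1,C_2\in L^1(\D)$ by (F1). It follows that $A,B\in\D$ and that
$T^2=C_2C_2^*$ is affiliated with $\D$. The operator in (\ref{e1}) therefore
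belongs to $\D\cap\A_0=\{0\}$. As $A$ and $B$ are injective with dense range,
$\theta=0$.
\end{proof}

For $X\in\R+L^2(\R)$, let $R_X$ be the closed operator $\zeta\mapsto\zeta X$ with
domain $\{\zeta\in\HH:\zeta X\in\HH\}$. If $X=|X^*|U$ is the polar decomposition,
then $R_X=R_UR_{|X^*|}$ is the polar decomposition of $R_X$.

\begin{lemma}\label{polar}
Let $P'$ be the projection onto a closed subspace $\fM'$ of $\HH$. Suppose that
$X=|X^*|U\in\R+L^2(\R)$ satisfies $\fM_bX\subseteq\fM'$ and
$\fM_b^\perp X\subseteq\fM'^\perp$. Then $R_UP=P'R_U$, and the spectral
projections of $R_{|X^*|}$ commute with $P$.
\end{lemma}

\begin{proof}
Cutting $\zeta$ on the left by spectral projections of $\zeta\zeta^*$ shows that
$\HH_b$ is a core for $R_X$. On $\HH_b$, the graph norm
$\|\zeta\|_2+\|\zeta X\|_2$ is continuous for the $\sigma$-strong$^*$ topology. A
subspace has the same closure in this topology as in the $\sigma$-weak topology.
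Thus $\fM_b+\fM_b^\perp$ is a core by Lemma \ref{dense}.

This core is invariant under $2P-I$, and on it
\[
(2P'-I)R_X(2P-I)=R_X .
\]
So the identity holds for the closed operators. The uniqueness of the polar
decomposition completes the proof.
\end{proof}

We now pass to the commutant. Define
\[
\E=\{Y\in\R:\fM Y\subseteq\fM\},\qquad
\cS_0=\operatorname{span}\{\eta^*\xi:\xi\in\fM_b,\ \eta\in\fM_b^\perp\}.
\]
Then $\E$ is a $\sigma$-weakly closed algebra with unit $F$, and
$\fM^\perp\E^*\subseteq\fM^\perp$. Let $\cS$ be the closure of
$\cS_0\subseteq\R\cap L^1(\R)$ in $L^2(\R)$.

For $\zeta,\xi\in\fM_b$ and $\eta\in\fM_b^\perp$, Lemma \ref{bounded} yields
\[
\zeta(\eta^*\xi)=(\zeta\eta^*)\xi\in\A_0\xi\subseteq\fM .
\]
This identity is the source of the analytic structure on the commutant. Together
with the definitions, it gives
\begin{equation}\label{e2}
\cS_0\subseteq\E,\qquad \E\cS_0\E\subseteq\cS_0,\qquad \fM_b\cS\subseteq\fM .
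\end{equation}
For $Y\in\R+L^2(\R)$ we have
$\Tr(Y\eta^*\xi)=\langle\xi Y,\eta\rangle=\langle\xi,\eta Y^*\rangle$. Hence
\begin{equation}\label{e3}
\Tr(Y\cS_0)=0\iff\fM_bY\subseteq\fM\iff\fM_b^\perp Y^*\subseteq\fM^\perp .
\end{equation}
In particular,
\begin{equation}\label{e4}
\Tr(YS)=0,\qquad Y\in\E\cap L^2(\R),\quad S\in\cS .
\end{equation}

\begin{proposition}\label{fact}
Let $W\in\R$ be positive and invertible, with $W-F\in L^2(\R)$. Then
$\fM W^{1/2}=\fM U$ for some unitary $U\in\R$. Consequently $W=GG^*$ with
$G,G^{-1}\in\E$.
\end{proposition}

\begin{proof}
The form $\Tr(S_1WS_2^*)$ is an equivalent inner product on $\cS$. So there is
$S\in\cS$ such that
\[
\Tr(SWS_2^*)=-\Tr\big((W-F)S_2^*\big),\qquad S_2\in\cS .
\]
Put $C=F+S$. Since $\Tr$ vanishes on $\cS_0$, we have $\Tr(CWS_2^*)=0$ for
$S_2\in\cS_0$. This says that $\fM_b^\perp CW\subseteq\fM^\perp$. Also
$\fM_bC\subseteq\fM$ by (\ref{e2}).

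Let $\fM'=\fM W^{1/2}$, so that $\fM'^\perp=\fM^\perp W^{-1/2}$. The two
inclusions show that $X=CW^{1/2}$ satisfies the hypotheses of Lemma \ref{polar}.
Writing $X=|X^*|U$, we obtain $R_UP=P'R_U$. We must show that $U$ is unitary.

Let $Q=F-UU^*$. Then $R_Q$ commutes with $P$, so $Q\in\E$. From $QC=0$ we get
$Q=-QS\in L^2(\R)$. By (\ref{e4}), $\Tr(Q)=-\Tr(QS)=0$, and hence $Q=0$.

Let $Q'=F-U^*U$. Then $R_{Q'}$ commutes with $P'$, so the idempotent
$Y=W^{1/2}Q'W^{-1/2}$ belongs to $\E$. From $CY=0$ we get $Y=-SY\in L^2(\R)$, and
so $Y=Y^2\in L^1(\R)$. Again by (\ref{e4}),
\[
\Tr(Q')=\Tr(Y)=-\Tr(SY)=0 .
\]

Thus $U$ is unitary and $\fM U=\fM'$. The operator $G=W^{1/2}U^*$ satisfies
$\fM G=\fM$ and $GG^*=W$.
\end{proof}

For the main theorem, take $F$ orthogonal to $E$ and form the linking algebra
$\mathcal L=(E+F)\N(E+F)$. When $\HH=L^2(\M)$, this is $M_2(\M)$.

\begin{theorem}\label{main}
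Suppose that $\HH$ has finite von Neumann dimension, and let $\fM$ be a closed
subspace of $\HH$.

{\rm(1)} If $\fM$ is invariant under $\A$, then $\E$ is a finite subdiagonal
algebra of $\R$.

{\rm(2)} The subspace $\fM$ is invariant under $\A$ if and only if there is a
finite subdiagonal algebra $\fL$ of $(\mathcal L,\Tr)$ such that
\[
E\in\fL,\qquad E\fL E=\A,\qquad \fM=EH^2(\fL)F .
\]
One can choose $\fL$ so that $F\fL F=\E$.
\end{theorem}

\begin{proof}
(1) Let $\Psi$ be the trace-preserving expectation of $\R$ onto $\F=\E\cap\E^*$.
By (\ref{e2}) and (\ref{e4}), the spaces $\cS$, $L^2(\F)$ and $\cS^*$ are mutually
orthogonal. Suppose that $Y\in L^2(\R)$ is orthogonal to $\cS+\cS^*$. Then
(\ref{e3}) gives $\fM_bY\subseteq\fM$ and $\fM_b^\perp Y\subseteq\fM^\perp$. Lemma
\ref{polar}, with $\fM'=\fM$, shows that $Y\in L^2(\F)$. Therefore
\[
L^2(\R)=\cS\oplus L^2(\F)\oplus\cS^* .
\]

Every $Y\in\E$ is orthogonal to $\cS^*$ by (\ref{e4}), so $Y-\Psi(Y)\in\cS$. Since
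$\cS\E\subseteq\cS$, it follows that $\Psi$ is multiplicative on $\E$. As $\Tr(F)$
is finite, Proposition \ref{fact} applies to the inverse of every positive
invertible element of $\R$. Now (F3) proves (1).

(2) Sufficiency is clear. Let $\fM$ be invariant. Apply (1) to the invariant
subspace $\widehat\fM=H^2\oplus\fM$ of $EL^2(\mathcal L)=L^2(\M)\oplus\HH$. We
find that
\[
\fL=\{Y\in\mathcal L:\widehat\fM Y\subseteq\widehat\fM\}
\]
is a finite subdiagonal algebra of $\mathcal L$. It contains $E$ and $F$, and
$F\fL F=\E$.

Since $E\in\widehat\fM$ and $H^2\cap\M=\A$, we have $E\fL\subseteq\A\oplus\fM_b$.
Conversely, if $Y\in\A\oplus\fM_b$, then $\widehat\fM Y=H^2Y\subseteq\widehat\fM$.
Thus $E\fL E=\A$ and $E\fL F=\fM_b$. Taking closures and using Lemma
\ref{bounded} finishes the proof.
\end{proof}

The Riesz projection of a finite subdiagonal algebra is bounded on $L^p$ for
$1<p<\infty$ and is of weak type $(1,1)$, with constants independent of the
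algebra \cite{MW1,Ran}. By Theorem \ref{main}, $P$ is the restriction to
$EL^2(\mathcal L)F$ of the Riesz projection of $\fL$. This proves part (1) of the
following corollary.

\begin{corollary}
Let $\fM_1,\fM_2$ be invariant subspaces of $\A$ in representations of finite von
Neumann dimension.

{\rm(1)} The orthogonal projection onto $\fM_1$ is bounded for the $L^p$-norm,
$1<p<\infty$, and is of weak type $(1,1)$, with universal constants.

{\rm(2)} If the representations of $\A$ on $\fM_1$ and $\fM_2$ are similar, then
they are unitarily equivalent.
\end{corollary}

\begin{proof}
For (2), we may assume that $\fM_i$ generates the $\M$-module $\HH_i$ containing
it. Let $\Theta:\fM_1\to\fM_2$ be a bounded invertible $\A$-module map. Take a
column $\xi\in\fM_1^n$, a row $X\in\M^n$ and $\varepsilon>0$. By (F2),
$X^*X+\varepsilon I=C^*C$ with $C\in M_n(\A)$. Letting $\Theta$ act entrywise, we
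have
\[
\|X\Theta\xi\|^2\le\|C\Theta\xi\|^2=\|\Theta C\xi\|^2
\le\|\Theta\|^2\big(\|X\xi\|^2+\varepsilon\|\xi\|^2\big).
\]
The same estimate applies to $\Theta^{-1}$. Hence $\Theta$ extends to an
invertible $\M$-module map from $\HH_1$ onto $\HH_2$. Its polar decomposition has
the form $\Omega R_{W^{1/2}}$, with $\Omega$ unitary. With $U$ as in Proposition
\ref{fact}, the unitary module map $\Omega R_U$ carries $\fM_1$ onto $\fM_2$.
\end{proof}

\section{A distance formula}

From now on there is no restriction on the dimension of $\HH$. For an invariant
subspace $\fM$, put
\[
\B_{\fM}=\{B\in\M:B\fM\subseteq\fM\}.
\]
This is a $\sigma$-weakly closed algebra containing $\A$.

\begin{theorem}\label{nehari}
Let $\A$ be a finite subdiagonal algebra of $\M$. For every invariant subspace
$\fM$ of $\A$ in a normal representation of $\M$, and every $X\in\M$,
\[
\min_{B\in\B_{\fM}}\|X-B\|=\|P^\perp XP\| .
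\]
\end{theorem}

\begin{proof}
Put $\nu=\|P^\perp XP\|$. Clearly $\|X-B\|\ge\nu$ for $B\in\B_{\fM}$. We claim that
\begin{equation}\label{e5}
|\tau(Xf)|\le\nu\|f\|_1
\end{equation}
whenever $f=\sum_{i=1}^n\xi_i\eta_i^*$ with $\xi_i\in\fM_b$ and
$\eta_i\in\fM^\perp_b$. Replacing $\HH$ and $\fM$ by direct sums of $n$ copies
does not change $\nu$. So we may assume that $f=\xi\eta^*$.

Let $Q\in\R$ be the join of the supports of $\xi^*\xi$ and $\eta^*\eta$. Then
$\Tr(Q)\le2$. For $\varepsilon>0$, set $a=\xi^*\xi+\varepsilon Q$ and
$b=\eta^*\eta+\varepsilon Q$. Taking inverses in $Q\R Q$, define
\[
W=a^{-1/2}\big(a^{1/2}ba^{1/2}\big)^{1/2}a^{-1/2}+(F-Q).
\]
Then $WaW=b$, and hence
\[
\Tr(aW)=\Tr(bW^{-1})=\|b^{1/2}a^{1/2}\|_1 .
\]

By Proposition \ref{fact}, $W=GG^*$ with $G,G^{-1}\in\E$. The vectors
$\xi'=\xi G\in\fM$ and $\eta'=\eta(G^{-1})^*\in\fM^\perp$ satisfy
\[
\xi'\eta'^*=f,\qquad \|\xi'\|_2^2\le\Tr(aW),\qquad\|\eta'\|_2^2\le\Tr(bW^{-1}).
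\]
Therefore
\[
|\tau(Xf)|=|\langle X\xi',\eta'\rangle|\le\nu\|b^{1/2}a^{1/2}\|_1 .
\]
As $\varepsilon\to0$, the last norm tends to
$\|\,|\eta|\,|\xi|\,\|_1=\|\eta\xi^*\|_1=\|f\|_1$. This proves (\ref{e5}).

The Hahn--Banach theorem now gives $Y\in\M$ with $\|Y\|\le\nu$ and
$\tau(Yf)=\tau(Xf)$ for all such $f$. By Lemma \ref{bounded}, $X-Y\in\B_{\fM}$.
\end{proof}

Next let $\A$ be a maximal subdiagonal algebra of an arbitrary $\sigma$-finite von
Neumann algebra $\M$. Choose a faithful normal state $\varphi$ with
$\varphi\circ\Phi=\varphi$, and let $\sigma$ be its modular group. Ji, Ohwada and
Saito \cite[Theorem 2.4]{JOS} proved that
\begin{equation}\label{e6}
\sigma_t(\A)=\A,\qquad t\in\mathbb R .
\end{equation}

\begin{theorem}\label{modular}
For every invariant subspace $\fM$ of $\A$ in a normal representation of $\M$, and
every $X\in\M$,
\[
\dist\Big(X,\bigcap_{t\in\mathbb R}\sigma_t(\B_{\fM})\Big)
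=\sup_{t\in\mathbb R}\|P^\perp\sigma_t(X)P\| .
\]
In particular, if $\sigma$ is implemented by unitaries commuting with $P$, then
$\dist(X,\B_{\fM})=\|P^\perp XP\|$.
\end{theorem}

\begin{proof}
Denote the supremum by $\nu$. It is clearly at most the distance. After adding a
direct summand on which $P$ is zero, we may assume that $\M$ acts faithfully on
$\HH$. The crossed product $\widetilde\M=\M\rtimes_\sigma\mathbb R$ is generated
on $L^2(\mathbb R,\HH)$ by the operators
\[
(\pi(Y)\zeta)(s)=\sigma_{-s}(Y)\zeta(s),\qquad(\lambda(t)\zeta)(s)=\zeta(s-t).
\]

We recall some standard facts; see \cite{HJX}. The map
$\pi(Y)\lambda(t)\mapsto\pi(\Phi(Y))\lambda(t)$ extends to a faithful normal
conditional expectation $\widetilde\Phi$ onto
$\widetilde\D=\D\rtimes_\sigma\mathbb R$, which preserves the canonical trace. If
$\lambda(t)=a^{it}$, the projections $E_n=1_{[1/n,n]}(a)\in\widetilde\D$ have
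finite trace and increase to $I$.

Let $\widetilde\A$ be the $\sigma$-weakly closed span of
$\pi(\A)\lambda(\mathbb R)$. By (\ref{e6}), it is an algebra satisfying (i) and
(ii) for $\widetilde\Phi$. Since $\widetilde\Phi$ is faithful, its diagonal is
$\widetilde\D$. Thus $E_n\widetilde\A E_n$ is a finite subdiagonal algebra of
$E_n\widetilde\M E_n$.

The projection $\widetilde P$ onto $L^2(\mathbb R,\fM)$ is invariant for
$\widetilde\A$ and commutes with $E_n$. Moreover
$\|\widetilde P^\perp\pi(X)\widetilde P\|\le\nu$. Theorem \ref{nehari} provides
$Y_n\in E_n\widetilde\M E_n$ with $\|Y_n\|\le\nu$ and
\[
\widetilde P^\perp\big(E_n\pi(X)E_n-Y_n\big)\widetilde P=0 .
\]
Passing to a $\sigma$-weak cluster point, we see that the set
\[
\{Y\in\widetilde\M:\|Y\|\le\nu,\
\widetilde P^\perp(\pi(X)-Y)\widetilde P=0\}
\]
is nonempty. It is convex and $\sigma$-weakly compact. It is also invariant under
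the dual action, which fixes $\pi(X)$ and is implemented by multiplication
operators commuting with $\widetilde P$.

By the Markov--Kakutani theorem, the set contains a fixed point of the dual
action, that is, an operator $\pi(Y)$ with $Y\in\M$. Then $\|Y\|\le\nu$, and
$P^\perp\sigma_s(X-Y)P=0$ for almost every $s$. By continuity this holds for every
$s$.
\end{proof}

\section{Finiteness}

Let $\M$ be a finite factor with tracial state $\tau$, and let $\A\ne\M$ be a
maximal subdiagonal algebra with respect to $\Phi$. Assume that
\begin{equation}\label{e7}
c^{-1}\tau\le\tau\circ\Phi\le c\,\tau
\end{equation}
on $\M_+$ for some $c\ge1$. Then $\varphi=\tau\circ\Phi$ has a bounded invertible
density $h$. Put $k=\log h$. The modular group of $\varphi$ is
$\sigma_t(X)=e^{itk}Xe^{-itk}$. Since $\varphi(DX)=\varphi(XD)$ for $D\in\D$ and
$X\in\M$, the operator $k$ commutes with $\D$.

Write $[\,\cdot\,]_2$ for closure in $L^2(\M,\tau)$. By (\ref{e7}), $\Phi$ is
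continuous for this norm. The description of maximal subdiagonal algebras recalled
in the introduction therefore gives
\begin{equation}\label{e8}
[\A]_2\cap\M=\A .
\end{equation}

\begin{proposition}\label{near}
For every $\varepsilon>0$ there is a $\sigma$-weakly closed algebra $\B$ such that
$\A\subseteq\B\subsetneq\M$ and $\dist(k,\B)\le\varepsilon$.
\end{proposition}

\begin{proof}
Suppose first that $\A$ contains a nonzero left ideal of $\M$. The largest such
ideal is $\sigma$-weakly closed, so it equals $\M z$ for a projection $z\in\D$
with $z\ne0,I$. For $A\in\A$, the left ideal $\M zA$ is contained in $\A$. Hence
$zA=zAz$. The algebra $\B=\{X\in\M:zX=zXz\}$ contains $\A$ and $k$, and it is
proper because $\M$ is a factor.

Now suppose that $\A$ contains no nonzero left ideal of $\M$. Let $\alpha$ and
$\beta$ be the least and greatest points of the spectrum of $k$. For $s>0$, put
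\[
p_s=1_{[\alpha,\alpha+s]}(k),\qquad q_s=1_{[\beta-s,\beta]}(k).
\]
Let $L_X$ and $R_X$ denote left and right multiplication on $L^2(\M)$. The
self-adjoint operator $\delta=L_k-R_k$ generates $\sigma$. By (\ref{e6}), both
$[\A]_2$ and $[\A^*]_2$ reduce $\delta$.

Let $\Pi$ be the spectral projection of $\delta$ for the interval
$[\beta-\alpha-\varepsilon,\infty)$. The joint functional calculus of $L_k$ and
$R_k$ gives
\[
L_{q_{\varepsilon/2}}R_{p_{\varepsilon/2}}\le\Pi\le
L_{q_\varepsilon}R_{p_\varepsilon}.
\]
The projection on the left is nonzero because $\M$ is a factor. Since $\A+\A^*$ is
dense in $L^2(\M)$, $\Pi$ is nonzero on $[\A]_2$ or on $[\A^*]_2$. Taking adjoints
in the second case, we find $r\in\{p_\varepsilon,q_\varepsilon\}$ such that
\[
\fM=[\A]_2\cap L^2(\M)r\ne\{0\}.
\]

The subspace $\fM$ of $\HH=L^2(\M)r$ is left invariant under $\A$ and reduces
$\delta$. On $\HH$, the operator $R_k$ is within $\varepsilon$ of a scalar. Thus
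\[
\|P^\perp L_kP\|=\|P^\perp R_kP\|\le\varepsilon .
\]
The unitaries $e^{it\delta}$ implement $\sigma$ on $\HH$ and commute with $P$, so
Theorem \ref{modular} gives $\dist(k,\B_{\fM})\le\varepsilon$.

If $\B_{\fM}$ were $\M$, we would have $\fM=L^2(\M)e$ for a nonzero projection
$e\in\M$. Then $\M e\subseteq\A$ by (\ref{e8}), contrary to our assumption. So we
may take $\B=\B_{\fM}$.
\end{proof}

\begin{theorem}\label{finite}
Let $\A$ be a subdiagonal algebra of a finite factor $\M$ with respect to an
expectation $\Phi$ satisfying {\rm(\ref{e7})}. If no $\sigma$-weakly closed
algebra lies strictly between $\A$ and $\M$, then $\tau\circ\Phi=\tau$. In
particular, $\A$ is finite.
\end{theorem}

\begin{proof}
We may assume that $\A\ne\M$. Then $\Phi$ is not multiplicative on $\M$, because
it is faithful. So the hypothesis implies that $\A$ is maximal subdiagonal.

The algebra $\B$ of Proposition \ref{near} must equal $\A$ for every
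$\varepsilon$. Hence $k\in\A\cap\A^*=\D$, and so $h\in\D$. For $D\in\D$ we have
$\tau(hD)=\tau(\Phi(D))=\tau(D)$. This forces $h=I$.
\end{proof}

Thus every counterexample to Arveson's question in a finite factor which satisfies
(\ref{e7}) has an intermediate algebra, as the examples of \cite{Ji3} do.

\end{document}
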